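# The two missing transitions of the two-dimensional fully frustrated XY class, and an order beyond its symmetry designation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 2D fully frustrated XY (FFXY) class has been given the designation $U(1)\otimes Z_2\otimes Z_2$, which permits seven single and combined transitions. Five have been seen in simulations. Here one explicit potential in the class is shown to produce the other two. On cooling, chirality order, phase coherence and a drop in the defect density set in at one first-order transition. Any prescribed number of single defect-density transitions follow. A second potential breaks $Z_2\otimes Z_2\otimes Z_2$ at all low temperatures, so the designation is incomplete. The results are proved rigorously, with one exception: the helicity modulus of the ordered phases is bounded from below only up to a finite, arbitrarily large, size. Its survival at infinite size is derived from the Kosterlitz renormalization equations.

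## 1. Introduction

The 2D FFXY model represents a Josephson junction array with half a flux quantum per plaquette. After a long debate it is accepted that the model has a Kosterlitz-Thouless (KT) transition, followed at a slightly higher temperature by an Ising transition of the chirality [1–3]. Chirality order at low temperature was proved by Nussinov [4].

Minnhagen, Kim, Bernhardsson and Cristofano [5,6] asked what happens when the cosine is replaced by another monotonic potential. They proposed that three quantities describe this FFXY class: the helicity modulus, the staggered magnetization and a defect density. Their simulations found five of the seven resulting transitions. They suggested that the fully combined transition might exist for some potential, and considered a single defect-density transition unlikely. Korshunov [7] later proposed a junction array with their phase diagram. Joint first-order transitions are known numerically in related Ising-XY and $\phi^4$ models [1], but these lie outside the class. To our knowledge neither missing transition has been obtained within it.

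We construct both, and we prove that the class also contains an order which the three quantities do not describe. The method is reflection positivity [8]. First-order transitions from narrow and nested wells are due, in unfrustrated models, to Dobrushin, Shlosman and van Enter [9]. The new ingredient is a narrow ridge at phase difference $\pi$, which turns the frustration into a chirality constraint.

Section 2 defines the potentials and section 3 describes their low-energy states. Section 4 introduces the order parameters and section 5 derives the transitions. Section 6 relates them to the standard model, and section 7 concludes.

## 2. Two Members of the Fully Frustrated XY Class

On a periodic square lattice with $N=L^2$ sites, $L$ a multiple of 4, the Hamiltonian is

$$H=\sum_{\langle ij\rangle}U(\phi_{ij}),\qquad \phi_{ij}=\theta_i-\theta_j-A_{ij}\in[-\pi,\pi].$$

Here $A_{ij}=\pi x_i$ on vertical bonds and $A_{ij}=0$ on horizontal bonds. The class consists of the even $2\pi$-periodic potentials that increase on $[0,\pi]$ and are quadratic at their minimum [6]. We write $\beta=1/T$ and $Z=\int e^{-\beta H}\prod_i d\theta_i/2\pi$. The vorticity $s_l=\pi^{-1}\sum\phi_{ij}$, summed anticlockwise around plaquette $l$, is an odd integer.

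**The terraced potential.** Let $\chi$ be smooth and non-increasing, with $\chi(t)=1$ for $t\le0$ and $\chi(t)+\chi(1-t)=1$. Fix an integer $r\ge2$, then a large $M$, and then a small $\epsilon$. For $a=1,\dots,r$ put

$$\Lambda=\ln\frac1\epsilon,\quad J_a=\frac{2\Lambda}{3a},\quad M_a=12^aM,\quad u_a=\frac{|\phi|}{\epsilon^a},\quad v_a=\frac{\pi-|\phi|}{\epsilon^a},$$

and define

$$U(\phi)=-\epsilon\cos\phi+\sum_{a=1}^r\big[-J_a\chi(u_a-40)-M_a\chi(u_a-8)+M_a\chi(v_a-19)\big].\tag{1}$$

Each scale $\epsilon^a$ contributes a two-step well at $0$ and a ridge at $\pi$. The potential is smooth and strictly increasing on $[0,\pi]$, and it belongs to the class.

**The comb potential.** Fix a large integer $q$. Define $2q$ *red* numbers $(1\pm5^{-i})/10$, with $1\le i\le q$, and $2q$ *blue* numbers $(-1\pm5^{-i})/10$, with $q<i\le2q$. Put $\omega=5^{-2q}/100$. The *wells* are the intervals of half-width $\omega$ around $\pi/4+\xi$, where $\xi$ is red or blue. Take

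$$U(\phi)=|\phi|+V(|\phi|),\tag{2}$$

where $V$ is smooth, zero on the wells and positive elsewhere. Choose $V'>-1$ on $(0,\pi)$, and $U+\cos\phi$ constant near $0$ and near $\pi$. This potential also belongs to the class.

Below, $C$ and $c$ are positive absolute constants that may change from line to line. The constant $C_*$ may depend on $r,M,q$, but not on $\epsilon$ or $L$. A quantity is *negligible* if it is exponentially small in $L$ at fixed parameters.

## 3. Groundstates and Their Competitors

### Terraced potential

Let $d(\phi)$ be the distance from $\phi$ to the nearest multiple of $\pi$. A plaquette has *level 0* if $d\ge41\epsilon$ on all its bonds. It has *level $a\ge1$* if three *short* bonds have $u_a<9$ and the fourth, *long*, bond has $v_a>19$.

**Lemma 1.** *On a plaquette of level $a\ge1$, all four angles have the sign of $s_l=\pm1$ and satisfy $\epsilon^a<d<27\epsilon^a$. If two plaquettes with levels share a bond, their levels agree, and for $a\ge1$ their vorticities are opposite.*

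*Proof.* Let $\Sigma$ be the sum of the short angles, so that $|\Sigma|<27\epsilon^a$. By frustration the long angle is $\mathrm{sgn}(\Sigma)(\pi-|\Sigma|)$. Hence $|\Sigma|>19\epsilon^a$. Two short angles contribute less than $18\epsilon^a$, so the third has the sign of $\Sigma$ and modulus above $\epsilon^a$. The ranges of $d$ for different levels are disjoint. Finally, neighboring plaquettes traverse their common bond in opposite directions. ∎

In a region of level $a\ge1$ the long bonds form a dimer covering of the dual lattice, as in Villain's frustrated Ising model [10]. In addition, the vorticities form a checkerboard.

Give one plaquette the angles $(7\epsilon^a,7\epsilon^a,7\epsilon^a,\pi-21\epsilon^a)$ and extend it to the lattice by reflections. Let each spin vary by $\pm\epsilon^a/2$. Then $6\le u_a\le8$ on short bonds and $20\le v_a\le22$ on long bonds. Apart from the cosine term, the energy per site is

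$$E_a=-\frac32\sum_{b\le a}(J_b+M_b)+\frac12\sum_{b<a}M_b .$$

For $a=0$ start instead from $\theta=0$ and $\theta=\pi/2$ on the two sublattices, which gives $E_0=0$. Thus, for $0\le a\le r$ and $\beta\le r+1$,

$$Z^{1/N}\ge c\,\epsilon^ae^{-\beta E_a}\ge c\,\epsilon^{\kappa_a},\qquad \kappa_a=\sum_{b\le a}\Big(1-\frac\beta b\Big).\tag{3}$$

The best exponent is $\kappa=\min_a\kappa_a=\sum_b\min(0,1-\beta/b)$.

### Comb potential

Every plaquette has $\sum|\phi|\ge\pi$, so $H\ge\pi N/2+\sum V$.

Give a bond the value $\xi$, and its color, if $|\phi|$ lies within $2\omega$ of $\pi/4+\xi$. On a plaquette with four colored bonds, mixed signs would give $|\sum\phi|<\pi$. The signs therefore agree, and $|\sum\xi|\le8\omega$.

The sum $\sum\xi$ is an integer multiple of $10\omega$, so it vanishes. It equals $\frac1{10}\sum_{i=0}^{2q}c_i5^{-i}$ with integers $|c_i|\le4$, and reduction modulo 5 shows successively that every $c_i$ is zero. The plaquette thus has two red and two blue bonds. Each pair has a common index $i$ and opposite signs of $5^{-i}$.

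Joining equal colors in each plaquette gives loops on the dual lattice. The value on one bond determines the values along its loop, so each loop has at most $2q$ states.

Now take one plaquette with angles $\pi/4+(1,1,-1,-1)/10$ and extend it by reflections. Bonds with equal $|\phi|$ meet in fours at $N/2$ mutually non-adjacent sites. Each of these spins can be rotated by any of $2q$ amounts $\pm5^{-i}/10$, placing its bonds at well centers. All these configurations are groundstates, and they remain so when every spin varies by $\pm\omega/2$. Hence

$$Z\ge e^{-\beta\pi N/2}(2q)^{N/2}(\omega/2\pi)^N.\tag{4}$$

## 4. Order Parameters

The staggered magnetization is $m=\langle|\mathcal O|\rangle$, with $\mathcal O=N^{-1}\sum_l\sigma_l$ and $\sigma_l=(-1)^{x_l+y_l}s_l$.

The defect density [6] is $n_k=\langle|s_t|\rangle$, where $s_t=\frac12\sum_{l\in t}s_l$ for a $2\times2$ block $t$ of plaquettes. It is the same for all blocks, because translations are symmetries up to a gauge transformation. We denote its value at infinite temperature by $n_\infty>0$.

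For the comb potential we add

$$w_x=\frac1N\sum_{\text{vertical}}(-1)^{x_i}|\phi_{ij}|,\qquad w_y=\frac1N\sum_{\text{horizontal}}(-1)^{y_i}|\phi_{ij}|.$$

The helicity modulus is $Y=F''(0)$, where $F(\delta)$ is the free energy under a vertical twist $\delta$. We also use $g_j(R)=\langle\cos j(\theta_{(0,0)}-\theta_{(0,R)})\rangle$ for integers $j\ge1$.

Two relations for $Y$ hold throughout the class. First, split the twist as $\delta_1+\delta_2$ between two rows of vertical bonds a distance $L/2$ apart. Differentiating once in each variable gives

$$Y=-\beta\langle I_1I_2\rangle,\tag{5}$$

where $I_1$ and $I_2$ are the sums of $U'(\phi)$ over the two rows.

Second, there is an inequality of Tomboulis-Yaffe type [11]:

$$Y\ge\tfrac14\,T\,j^2\,g_j(L/2)^2.\tag{6}$$

To prove it, note that the row transfer matrix $\mathcal T$ is real and symmetric and commutes with global rotations. Let $P_n$ project on angular momentum $n$, and set $p_n=Z^{-1}\mathrm{Tr}\,P_n\mathcal T^L\ge0$. Then $Z(\delta)/Z=\sum p_ne^{in\delta}$ with $p_n=p_{-n}$, so $Y=T\sum n^2p_n$.

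The operator $e^{ij\theta}$ shifts $n$ by $j$. The Cauchy-Schwarz inequality in each sector gives

$$|g_j(L/2)|=Z^{-1}\big|\mathrm{Tr}\,\mathcal T^{L/2}e^{ij\theta}\mathcal T^{L/2}e^{-ij\theta}\big|\le\sum_n\sqrt{p_np_{n+j}}.$$

Multiply by $j\le|n|+|n+j|$ and use Cauchy-Schwarz again. The result is $j|g_j|\le2(\sum n^2p_n)^{1/2}$, which is Eq. (6).

## 5. Phase Diagram and Phase Transitions

**Theorem 1.** *For the potential (1), with $M$ large and then $\epsilon$ small, the energy density jumps at inverse temperatures $\beta_1<\dots<\beta_r$, where $\beta_a\to a$ as $\epsilon\to0$. Put $\beta_{r+1}=r+\frac12$.*

*(i) For $\frac12<\beta<\beta_1$ and $L\to\infty$,*

$$m=0,\qquad Y=0,\qquad |g_j(R)|\le Ce^{-R},\qquad n_k\ge n_\infty/2.$$

*(ii) For $\beta_a<\beta<\beta_{a+1}$, $1\le a\le r$, and $L\to\infty$,*

$$m\ge0.9,\qquad g_2(R)\ge0.9-C\epsilon^aR,\qquad c\,e^{-5\beta M_a}\le n_k\le Ce^{-\beta M_a/2}.$$

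*(iii) For fixed $\beta\in(a,r+\frac12)$, $a\ge1$, and sufficiently small $\epsilon$,*

$$Y\ge\frac{c\,T}{(\epsilon^aL)^2}\qquad\text{whenever } r\Lambda\le L\le c\,\epsilon^{-a}.$$

At $\beta_1$ the chirality, the defect density and the phase correlations therefore jump together. At each later $\beta_{a+1}$ the chirality stays ordered, while $n_k$ drops by a factor of at least $ce^{\beta M_a}>1$, because $M_{a+1}=12M_a$.

**Theorem 2.** *For the potential (2), with $q$ large, the following holds at all sufficiently low temperatures. With probability tending to one as $L\to\infty$,*

$$|\mathcal O|\ge0.9,\qquad |w_x|\ge0.05,\qquad |w_y|\ge0.05,$$

*and the eight sign combinations are equally probable. At high temperature all three quantities tend to zero.*

### 5.1 Chessboard estimate and the dominant phase

Since $U$ is even and $A_{ij}\in\pi\mathbb Z$, the Hamiltonian is invariant under reflection in any lattice row or column. As a nearest-neighbor model it is then reflection positive, and the chessboard estimate [8] applies in the following form.

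Tile the torus with $n_B$ equal rectangular blocks, an even number in each direction. An event $E$ in one block is copied to the others by reflections. Define

$$z(E)=P(E\text{ occurs in every block})^{1/n_B}.$$

Then events $E_1,\dots,E_n$ occur in $n$ distinct given blocks with probability at most $\prod_i z(E_i)$. Moreover $z(E\cup E')\le z(E)+z(E')$.

We combine this with a Peierls argument, in the spirit of Ref. [12].

**Lemma 2.** *Suppose that each plaquette is either bad or labeled, and that labeled plaquettes sharing a bond have equal labels. Suppose that any $n$ given plaquettes are all bad with probability at most $\zeta^n$, with $\zeta$ small. Then, except with probability $N(C\zeta)^{L/10}+e^{-\zeta L}$, the labeled plaquettes not enclosed by bad ones form a connected set, the "sea". It has a single label and misses at most $C\zeta N$ plaquettes.*

*Proof.* Group the bad plaquettes into clusters $\Gamma$, connected through bonds or corners. At most $C^n$ clusters of size $n$ contain a given plaquette. Hence all clusters are smaller than $L/10$, except with probability $N(C\zeta)^{L/10}$. In that case their common exterior is connected, and each cluster covers or encloses at most $|\Gamma|^2$ plaquettes.

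Put $\lambda=10/L$, so that $\lambda|\Gamma|^2\le|\Gamma|$. Expanding $\prod_\Gamma[1+(e^{\lambda|\Gamma|^2}-1)]$ gives

$$\big\langle e^{\lambda\sum|\Gamma|^2};\ \text{all }|\Gamma|<L/10\big\rangle\le\exp\Big(N\sum_{n\ge1}\lambda n^2(Ce\zeta)^n\Big)\le e^{C\lambda\zeta N}.$$

Markov's inequality completes the proof. ∎

The same counting gives, up to a negligible term,

$$P(\text{a given plaquette is in, or enclosed by, a cluster of size}\ge n)\le(C\zeta)^n.\tag{7}$$

### 5.2 The first-order transitions

Consider the potential (1) with $\frac12\le\beta\le r+\frac12$ and $L\ge r\Lambda$. Label a plaquette by its level and, for $a\ge1$, by $\sigma_l$. Plaquettes without a level are bad. By Lemma 1, neighboring labels agree.

Let $S_a$ be the set of bonds of a plaquette with $d<41\epsilon^a$. Let $\tau_a$ count those with $|\phi|<41\epsilon^a$. Frustration forces $\tau_a\le3$. Call scale $a$ *empty* if $S_a=\emptyset$, *full* if $\tau_a=3$, and *mixed* otherwise.

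Copy $S_a$ to all plaquettes by reflection. A spanning forest of the resulting graph has at least $\rho_aN-L$ bonds, where:

| $S_a$ | no bond | one bond | two adjacent | two opposite, three or four |
|---|---|---|---|---|
| $\rho_a$ | $0$ | $1/2$ | $3/4$ | $1$ |

The sets $S_a$ are nested, so the forests can be chosen nested. Under the uniform measure, the angles on a forest are independent, and $d<41\epsilon^a$ has probability at most $27\epsilon^a$. The copied pattern therefore has phase-space volume at most $(C\epsilon^{\sum\rho_a})^N$. Its energy per site is at least $-\frac12\sum_a\tau_aJ_a-C_*$. With Eq. (3),

$$z(\text{pattern})\le C_*\,\epsilon^{\sum_a(\rho_a-\beta\tau_a/3a)-\kappa}.\tag{8}$$

An empty scale contributes $0$ to the sum, and a full scale contributes $1-\beta/a$. For a mixed scale the table gives $\rho_a\ge\tau_a/3+1/12$, so

$$\rho_a-\frac{\beta\tau_a}{3a}\ge\frac1{12}+\frac{\tau_a}3\Big(1-\frac\beta a\Big)\ge\frac1{12}+\min\Big(0,1-\frac\beta a\Big).$$

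Summing over the finitely many patterns,

$$z(\text{some scale is mixed})\le C_*\epsilon^{1/12}.\tag{9}$$

On any other bad plaquette, scales $1,\dots,a$ are full and the rest are empty, for some $a\ge1$. Call this event $B_a$. The three small angles lie at the bottom of every coarser well. The fourth has $v_a<123$ and lies on top of every coarser ridge. Since the plaquette does not have level $a$, either a small angle has $u_a\ge9$ or the fourth has $v_a\le19$.

The copied event thus has energy per site at least $E_a+M_a/2-2\epsilon$, and volume at most $(27\epsilon^a)^{N-1}$ for each position of the fourth bond. The first bound in Eq. (3) gives

$$z(B_a)\le Ce^{-\beta M_a/2}.\tag{10}$$

Lemma 2 now applies with $\zeta=e^{-M}$, uniformly in $\beta$.

If the sea has level $a$, then $H/N$ lies within $C\zeta r\Lambda+C_*$ of $E_a$. Since $E_{a-1}-E_a\ge\Lambda/r$, these energy windows are disjoint.

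The function $f(\beta)=-\lim N^{-1}\ln Z$ is concave. By the exponential Markov inequality, $H/N$ lies in any neighborhood of the interval between the one-sided derivatives of $f$, except with negligible probability. Wherever $f'$ exists it must therefore lie in a window, and the index of that window is non-decreasing in $\beta$.

Equation (8) and Markov's inequality also give

$$P(\text{the sea has level }b)\le C_*\epsilon^{\kappa_b-\kappa}.\tag{11}$$

For non-integer $\beta$ the unique minimizer of $\kappa_b$ is $b=\lfloor\beta\rfloor$. The index thus passes from $a-1$ to $a$ at a single point $\beta_a$, with $\beta_a\to a$ as $\epsilon\to0$, and $f'$ jumps there. Between transitions the sea has the corresponding level, except with negligible probability.

### 5.3 The disordered phase

We use Wolff's cluster reflection [13]. On each bond write

$$e^{\beta\epsilon\cos\phi}=e^{-\beta\epsilon}+\big(e^{\beta\epsilon\cos\phi}-e^{-\beta\epsilon}\big),$$

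and call the bond *marked* if the second term is chosen. Given the spins, marks are independent and have probability at most $2\beta\epsilon$. Call a bond *linked* if it is marked, or $d(\theta_i-\theta_j)<41\epsilon$, or $d(\theta_i+\theta_j)<41\epsilon$.

The map $\theta\to-\theta$ on one linked cluster preserves the links and the weight. Inside the cluster it sends $\phi$ to $-\phi$. On boundary bonds the sum in Eq. (1) vanishes both before and after the map. Hence, for two observables that are odd under $\theta\to-\theta$,

$$|\langle G_1G_2\rangle|\le\max|G_1|\,\max|G_2|\;P(\text{links join their supports}).\tag{12}$$

Now also count as bad every level-0 plaquette that has a link. The forest estimate gives $z\le C\epsilon^{1/2}$ for a level-0 plaquette with some $d(\theta_i+\theta_j)<41\epsilon$. Any $n$ plaquettes all have marks with probability at most $(4\sqrt{2\beta\epsilon})^n$. Lemma 2 thus still holds with $\zeta=e^{-M}$.

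For $\beta<\beta_1$ the new sea overlaps the old one, so it has level 0 and contains no links. A linked path of extent $R$ must then lie within a bad cluster of size at least $R$, together with its interior. By Eq. (7), such a path starts at a given site with probability at most $C(C\zeta)^R$, plus a negligible term.

Apply Eq. (12) to $\langle s_ls_{l'}\rangle$, to Eq. (5), and to $g_j(R)=2\langle\sin j\theta_{(0,0)}\sin j\theta_{(0,R)}\rangle$. This gives $m\to0$, $Y\to0$ and the stated decay of $g_j$.

With probability at least $1-C\zeta$, all 24 bonds touching the nine sites of a block have $d\ge41\epsilon$. Given this event and the remaining spins, the nine spins are independent and uniform up to an error $C_*\epsilon$ in total variation. Hence $n_k\ge n_\infty/2$, which proves (i).

### 5.4 The ordered phases

Let the sea have level $a\ge1$. It has constant $\sigma_l$, so $m\ge1-C\zeta$.

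*Upper bound on $n_k$.* A block inside the sea has $s_t=0$. A plaquette outside the sea is in, or enclosed by, a bad cluster that shares a bond with the sea. One plaquette of that cluster has $S_a\ne\emptyset$. It therefore has a mixed scale or belongs to some $B_b$ with $b\ge a$. Equations (9) and (10) give

$$n_k\le\sum_{n\ge1}nC^n\zeta^{n-1}e^{-\beta M_a/2}\le Ce^{-\beta M_a/2}.$$

*Lower bound on $n_k$.* With probability at least $1/2$, a given plaquette $l$ and its eight neighbors have level $a$. Fixing the position and sign of the long bond of $l$ suitably leaves an event $A$ with $P(A)\ge1/16$.

Rotate one endpoint $i$ of that bond by $28\epsilon^a$, in the direction that carries the bond through $\pi$. This preserves phase-space volume and changes $s_l$ by $\pm2$. For the block $t$ that contains $l$ and has $i$ as a corner, $s_t$ changes by $\pm1$. So $s_t\neq0$ either before or after the rotation.

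After the rotation the short bonds at $i$ have $u_a<37$, and the long bonds have $v_a>1$. No bond leaves a well of depth $J_b$ or reaches a finer ridge. The energy thus rises by at most $4M_a+8\epsilon\le5M_a$. Consequently

$$P(A)\le(1+e^{5\beta M_a})\,P(s_t\ne0),$$

which is the lower bound in (ii).

*Phase coherence.* Consider the column of plaquettes beside the segment from $(0,0)$ to $(0,R)$. Both end plaquettes are in the sea with probability at least $1-C\zeta$. Join the two sites by a path of sea bonds that follows the column and goes around every cluster it meets. A detour around $\Gamma$ takes at most $C|\Gamma|$ steps, so by Eq. (7) the mean length is at most $CR$.

Each step changes $\theta$ by less than $27\epsilon^a$ modulo $\pi$. For even $j$ it follows that

$$g_j(R)\ge1-C\zeta-Cj\epsilon^aR-2P(\text{no sea of level}\ge a).\tag{13}$$

Taking $j=2$ completes (ii).

For (iii), the last term of Eq. (13) tends to zero with $\epsilon$, uniformly in $L\ge r\Lambda$, by Lemma 2 and Eq. (11). Choose an even $j$ of order $c/(\epsilon^aL)$ such that $g_j(L/2)\ge1/2$, and apply Eq. (6). Theorem 1 is proved. ∎

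### 5.5 The helicity modulus at infinite size

This subsection is a renormalization-group derivation of the usual kind, not a mathematical proof. Neither theorem depends on it.

In a region of level $a$, set $u_e=u_a$ on short bonds and $u_e=28-v_a$ on long bonds. Let $D_e=1$ on long bonds and $D_e=0$ otherwise. The constraints become $u_e<9$, together with $\sum u_e=28$ and $\sum D_e=1$ on each plaquette. Apart from a constant and the small cosine term, the energy is $-M_a\sum_e\chi(u_e-8)$. The dimers thus decouple, and $\epsilon$ drops out.

Orient each bond so that $\phi_e>0$. Then

$$\phi_e=\epsilon^a\big[(u_e-7)+7(1-4D_e)\big]\pmod\pi .$$

Both terms sum to zero around each plaquette. Hence $\theta=\epsilon^a(\varphi+7h)$ modulo $\pi$, where $\varphi$ is a spin-wave field with bounded gradients and $h$ is the height function of free dimers. The latter is Gaussian at long distances [14]. Treating $\varphi$ as Gaussian too gives a stiffness $K=Y/T\propto\epsilon^{-2a}$.

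A loop of sea bonds along which $2\theta$ winds needs at least $2\pi/(54\epsilon^a)$ bonds. Smaller bad clusters carry no winding and only renormalize the prefactor of $K$. By Eq. (7), clusters that carry winding have density at most $e^{-c/\epsilon^a}$.

The most relevant of these are half-vortices. Their fugacity $y$ obeys the Kosterlitz equations [15]

$$\frac{dy}{d\ln L}=\Big(2-\frac{\pi K}4\Big)y,\qquad \frac{dK^{-1}}{d\ln L}=Cy^2 .$$

The flow starts at $K\gg8/\pi$ with exponentially small $y$. Hence $y\to0$, and $K^{-1}$ changes only by $O(y^2)$. This gives $Y>0$ at $L=\infty$ in every phase with $a\ge1$.

### 5.6 The eightfold phase

We now prove Theorem 2. The mechanism, ordering by a large loop weight, is known from loop models [16].

Fix a coloring of all bonds with $\ell$ loops. There are at most $(2q)^\ell$ choices of values and two chiralities. Each choice confines every angle on a spanning tree to an interval of length $4\omega$. By Eq. (4), the coloring has probability at most

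$$C_*\,4^N(2q)^{\ell-N/2}.\tag{14}$$

Call a plaquette a *corner* if it is fully colored and its red bonds are adjacent. For large $L$ we bound three kinds of fault.

1. *An uncolored bond.* There $V\ge V_0>0$, so $z\le C_*e^{-\beta V_0/2}$.
2. *Opposite red bonds.* The copied coloring has $2L$ loops, so $z\le Cq^{-1/2}$.
3. *Two neighboring corners whose colorings are not mirror images.* Use the pair as the block. In the copied coloring, the color of the shared bond forms $L/2$ loops that zigzag around the torus. The other color has $N$ bonds, and hence at most $N/4$ loops. There are $N/2$ blocks, so Eq. (14) gives $z\le Cq^{-1/2}$.

Call a plaquette bad if it is not a corner, or if it has fault 3 with its right or upper neighbor. These events belong to five tilings: one by single plaquettes and four by pairs. Among $n$ bad plaquettes, at least $n/5$ have a fault in the same tiling.

Lemma 2 therefore holds with $\zeta=5z_{\rm tot}^{1/5}$, where $z_{\rm tot}$ is the sum of the three bounds. This is small when first $q$ and then $\beta$ are large. The label consists of $\sigma_l$ and the parities $(p_x,p_y)$ of the site where the red bonds meet. Neighboring mirror images have equal labels.

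In the sea, vertical bonds have $|\phi|>\pi/4+0.07$ in columns of parity $p_x$, and $|\phi|<\pi/4-0.07$ in the other columns. Hence $(-1)^{p_x}w_x\ge0.07-C\zeta$, and likewise for $w_y$. Also $|\mathcal O|\ge1-C\zeta$.

The symmetry $\theta\to-\theta$ reverses only $\mathcal O$. The two unit translations reverse $(\mathcal O,w_x)$ and $(\mathcal O,w_y)$, respectively. All eight sign combinations are therefore equally probable. At small $\beta$ the high-temperature expansion converges, so the three quantities have mean zero and variance $O(1/N)$. ∎

## 6. Standard 2D FFXY Model

These results are compatible with two separate transitions in the standard model. Korshunov's argument [2] shows that phase coherence is lost before domain walls proliferate at a continuous chirality transition. For the potential (1), domain walls remain rare all the way to $\beta_1$, where the ordered phase is replaced discontinuously.

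The construction also suggests why the potentials $\frac2{p^2}[1-\cos^{2p^2}(\phi/2)]$ of Refs. [5,6] show only five transitions. For large $p$ they have a single narrow well and a flat top. A long bond then crosses $\pi$ freely, and the first-order transition leads to a phase without chirality order. The ridge supplies that order, and a second scale supplies the single defect-density transition.

No fine tuning is involved. The proof of Theorem 1 is unchanged if $-\epsilon\cos\phi$ is replaced by any smooth, even, periodic function bounded by $\epsilon$. The transitions thus persist under small changes of the potential.

## 7. Final Remarks

One potential in the 2D FFXY class gives both transitions that were missing from Ref. [6]:

| Transition, on cooling | $m$ | $n_k$ | $Y$ | Type |
|---|---|---|---|---|
| $\beta_1$ | $0\to$ nonzero | jumps | $0\to$ nonzero | fully combined |
| $\beta_2,\dots,\beta_r$ | stays nonzero | jumps | stays nonzero | single defect-density |

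Every entry is proved except that $Y$ is nonzero at infinite size, which rests on the finite-size bound (iii) and the derivation in section 5.5. Together with the five transitions found numerically, all seven are now accounted for. The new ones are first order, like the defect-density lines of Ref. [6]. Whether the class also contains the critical point with central charge $c=2$ envisaged there remains open.

The seven do not exhaust the class. The designation $U(1)\otimes Z_2\otimes Z_2$ allows at most four discrete states, whereas Theorem 2 gives eight over a whole temperature range. The class therefore has a transition with a further order parameter, $(w_x,w_y)$.
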